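\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bfseries Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{\bfseries Lemma}[section]
\newtheorem{prop}[lem]{\bfseries Proposition}
\newtheorem{cor}[lem]{\bfseries Corollary}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wV}{\widetilde{V}}

\title[Krieger-Type of Markov Subshifts]{The Krieger-Type of Markov Subshifts via Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A20, 37A40, 60J10}
\keywords{nonsingular transformations, non-homogeneous Markov chains, Maharam extension, Krieger-type}

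\begin{document}

\begin{abstract}
We give a short proof that a nonsingular conservative shift on a topologically-mixing Markov subshift with the Doeblin condition is of Krieger-type $\mathrm{III}_1$, unless its measure is equivalent to a stationary Markov measure. A single application of Bessel's inequality replaces the computation of essential values, the central limit theorem and the case analysis of Avraham-Re'em's proof. The argument works for every finite state space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Theorems}

The Krieger-type of nonsingular Bernoulli shifts is by now well understood. Kosloff \cite{K14} and Danilenko and Lema\'nczyk \cite{DL} proved that a conservative half-stationary Bernoulli shift on two states is of type $\mathrm{II}_1$ or $\mathrm{III}_1$. Bj\"orklund, Kosloff and Vaes \cite{BKV} dealt with two states without half-stationarity, and Berendschot and Vaes \cite{BV} with general state spaces.

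For Markov shifts with the Doeblin condition, Kosloff \cite{K19} showed that conservativeness implies ergodicity, and Danilenko \cite{D} that it implies weak mixing. Their type was studied by Avraham-Re'em \cite{AR}. He proved that it is $\mathrm{III}_1$ when the transition matrices diverge. When they converge, he obtained the dichotomy between $\mathrm{II}_1$ and $\mathrm{III}_1$ for subshifts on two states and for the Golden Mean subshift. We prove all of these statements by one elementary argument. It also settles the convergent scenario on an arbitrary topologically-mixing subshift of finite type, which we have not found in the literature.

\medskip

The setting is that of \cite{AR}. Fix a finite set $\cS$ with at least two elements, and a $\{0,1\}$-valued $\cS\times\cS$-matrix $A$ such that $A^M>0$ entrywise for some $M\geq1$. The left-shift $(Tx)_n=x_{n+1}$ acts on
$$X_A=\{x\in\cS^{\Z}:A(x_n,x_{n+1})=1\text{ for all }n\},$$
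and $X_n$ denotes the $n$th coordinate. Let $\mu$ be a Markov measure on $X_A$, with transition matrices $P_n(s,t)=\mu(X_{n+1}=t\mid X_n=s)$ and marginals $\pi_n(s)=\mu(X_n=s)$, $n\in\Z$. Throughout we assume the \emph{Doeblin condition}: for some $\delta>0$ and all $n$,
\begin{equation}\label{Doeblin}\tag{$\boldsymbol{D}$}
P_n(s,t)\geq\delta\ \text{ if }A(s,t)=1,\qquad P_n(s,t)=0\ \text{ if }A(s,t)=0.
\end{equation}
Any partial limit $Q$ of the matrices $P_n$ satisfies \eqref{Doeblin} too, so it is primitive and has a unique stationary distribution $\lambda=\lambda Q$. We write $\mu_Q$ for the stationary Markov measure defined by $Q$ and $\lambda$. An \emph{a.c.i.m.} is a nonzero sigma-finite $T$-invariant measure that is absolutely continuous with respect to $\mu$. The norm $\|\cdot\|$ is the Euclidean norm of the entries.

\begin{theorem}\label{thm:main}
Suppose that the shift is nonsingular and conservative with respect to $\mu$. Then it is ergodic, and its type is determined as follows.
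\begin{enumerate}
\item If there is a stochastic matrix $Q$ with
\begin{equation}\label{eq:test}
\sum_{n\in\Z}\|P_n-Q\|^2<\infty,
\end{equation}
then $\mu$ is equivalent to $\mu_Q$, the shift is of Krieger-type $\mathrm{II}_1$, and every a.c.i.m.\ is a multiple of $\mu_Q$.
\item If there is no such $Q$, and in particular if $\lim_{|n|\to\infty}P_n$ does not exist, then the shift is of Krieger-type $\mathrm{III}_1$ and has no a.c.i.m.
\end{enumerate}
\end{theorem}

The test for type $\mathrm{II}_1$ in \cite{AR} is phrased with the reverse transition matrices
$$\widehat P_n(s,t)=\frac{\pi_{n-1}(t)}{\pi_n(s)}P_{n-1}(t,s),\qquad \widehat Q(s,t)=\frac{\lambda(t)}{\lambda(s)}Q(t,s).$$
It requires that $Q=\lim_{|n|\to\infty}P_n$ and
\begin{equation}\label{eq:oldtest}
\sum_{n\geq1}\sum_{s,u,v,t\in\cS}\Big(\sqrt{\widehat P_{-n}(u,s)P_n(v,t)}-\sqrt{\widehat Q(u,s)Q(v,t)}\Big)^2<\infty.
\end{equation}
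Lemma \ref{lem:tests} shows that this is the same as \eqref{eq:test}. The remaining main result of \cite{AR} is a necessary condition for conservativeness, and we prove it along the way.

\begin{theorem}\label{thm:ends}
Suppose that the shift is nonsingular and conservative with respect to $\mu$. If the limits $Q_\pm=\lim_{n\to\pm\infty}P_n$ exist, then $Q_+=Q_-$.
\end{theorem}

\subsection{About the Proof}

The proof in \cite{AR} transfers the problem to an auxiliary full-group and constructs essential values for it. In the divergent scenario this uses the connectedness of a set of partial limits and a joining argument. In the convergent scenario it uses Dobrushin's central limit theorem, stopping times, and blocks chosen separately for each subshift. Both scenarios depend on a criterion for equivalence of Markov measures, derived from the Kabanov--Lipcer--Shiryaev theorem.

We use none of these tools, and argue in the opposite direction. Let $F(x,r)$ be an invariant function of the Maharam extension, smoothed in the real variable $r$, and let $Q$ be a partial limit of $(P_n)$. Replacing one block by another at position $n$ has the same effect on $F$ as translating $r$ by a number $d_n$, which compares $P_n$ with $Q$ along the two blocks. Averaged over $x$, this effect is a Fourier coefficient with respect to an almost orthogonal system, so it is square-summable in $n$. Hence, if $F$ depends on $r$ at all, then $\sum d_n^2<\infty$. Linear algebra turns this into \eqref{eq:test}.

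Several ingredients come from earlier work. The Hopf argument (see \cite{C}) was applied to nonsingular shifts in \cite{K19,D,BKV}. Exchanges of admissible pairs of blocks, and the invariance in Lemma \ref{lem:hopf}, are from \cite{AR}. Sending one of the two exchanged positions to infinity, as in Lemma \ref{lem:oneblock}, is done for product measures in \cite[Proposition 2.1]{BKV}. Our proof of Theorem \ref{thm:ends} shortens the comparison of past and future frequencies in \cite{AR}. The first step of Proposition \ref{prop:linear} is akin to the gradient lemma of Dolgopyat and Sarig \cite{DS}. The simplification comes from Propositions \ref{prop:bessel} and \ref{prop:linear}. They play the role that Orey's results on sums of independent variables \cite{O} play in \cite{BV}, and we do not know of an earlier use of Bessel's inequality for this purpose.

\section{Preliminaries}

For a nonsingular injection $V$ write $V'=d(\mu\circ V)/d\mu$ and
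$$\wV(x,r)=(Vx,\,r-\log V'(x)),\qquad r\in\R.$$
By the chain rule, $V\mapsto\wV$ respects composition. The \emph{Maharam extension} $\wT$ of the shift preserves the measure $d\widetilde\mu=e^r\,d\mu\,dr$ on $X_A\times\R$. We quote three classical facts, which hold for every conservative nonsingular automorphism $T$.
\begin{itemize}
\item $\wT$ is conservative (Maharam \cite{M}; see \cite[\S3.4]{A}).
\item $\wT$ is ergodic if, and only if, $T$ is ergodic and of type $\mathrm{III}_1$ \cite[Corollary 5.4]{S}. In this case $T$ has no a.c.i.m.
\item Hopf's ratio ergodic theorem \cite[\S2.2]{A}: if $\rho>0$ is $\widetilde\mu$-integrable and $h$ is bounded and measurable, then for a.e.\ $z$ we have $\sum_{n\geq0}\rho(\wT^nz)=\infty$ and
\begin{equation}\label{eq:ratio}
\frac{\sum_{n=0}^{N-1}\rho(\wT^nz)\,h(\wT^nz)}{\sum_{n=0}^{N-1}\rho(\wT^nz)}\xrightarrow[N\to\infty]{}h^*(z).
\end{equation}
Here $h^*$ is the conditional expectation of $h$ given the $\wT$-invariant sets, with respect to the finite measure $\rho\,d\widetilde\mu$.
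\end{itemize}

A \emph{smooth invariant function} is a Borel function $F:X_A\times\R\to\R$ with $F\circ\wT=F$ a.e., which is $C^2$ in $r$, and for which $F$, $\partial_rF$ and $\partial_r^2F$ are bounded. Translations of $r$ commute with $\wT$. So convolving a bounded invariant function in $r$ with a $C_c^\infty$ approximate identity gives smooth invariant functions that converge to it locally in measure. Therefore \emph{$\wT$ is ergodic once every smooth invariant function is a.e.\ constant.}

\section{Notations and Asymptotic Symbols}

Expectation with respect to $\mu$ is denoted by $\E$. A \emph{block} with $L$ steps is a sequence $B=[b_0,\dotsc,b_L]$ with $A(b_l,b_{l+1})=1$ for $0\leq l<L$. We put
$$B(n)=\{x:[x_n,\dotsc,x_{n+L}]=B\},\qquad P_n(B)=\prod_{l=0}^{L-1}P_{n+l}(b_l,b_{l+1}),$$
so that $\mu(B(n))=\pi_n(b_0)P_n(B)$, and we define $Q(B)$ in the same way. The sets $B(n)$ are the \emph{cylinders}. A pair of blocks $(B,B')$ is \emph{admissible} if they have the same number $L\geq1$ of steps, the same first symbol and the same last symbol.

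Let $J$ be one of the half-lines $J_+=\{n\geq0\}$ and $J_-=\{n\leq0\}$. For bounded sequences of numbers, vectors or matrices, write
$$\alpha_n\approx\beta_n\text{ on }J\iff\sum_{n\in J}\|\alpha_n-\beta_n\|^2<\infty.$$
This relation respects sums, products and shifts of the index. For positive sequences bounded away from zero it also respects inverses, logarithms and square roots.

\begin{lem}\label{lem:contraction}
Let $K$ be an operator of spectral radius less than $1$ on a finite-dimensional space, and let $(w_n)$ be a bounded sequence of vectors. If $w_n\approx Kw_{n+1}$ on $J$, or $w_n\approx Kw_{n-1}$ on $J$, then $w_n\approx0$ on $J$.
\end{lem}

\begin{proof}
Pass to a norm in which $K$ has operator norm $\theta<1$. For every finite interval $I\subset J$, the triangle inequality gives $\|w\|_{\ell^2(I)}\leq\theta\|w\|_{\ell^2(I)}+c$ with $c$ independent of $I$. Hence $\|w\|_{\ell^2(J)}\leq c/(1-\theta)$.
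\end{proof}

By the Perron--Frobenius theorem, the lemma applies to a primitive stochastic matrix $Q$ acting on the column vectors $w$ with $\lambda w=0$, or on the row vectors with sum zero.

\section{Block Exchanges and The Hopf Argument}

From here until the appendices, the shift is nonsingular and conservative. We need one standard mixing property, whose proof is recalled in Appendix \ref{app:mixing}.

\begin{lem}\label{lem:mixing}
For every block $B$ with $L$ steps, $\mu(B(n))\geq\delta^{M+L}$ for all $n$, and
$$\E(g\mid B(n))\xrightarrow[|n|\to\infty]{}\E(g),\qquad g\in L^1(\mu).$$
Consequently $\E(g\mid D\cap B(n))\to\E(g\mid D)$ for every set $D$ of positive measure.
\end{lem}

\begin{cor}\label{cor:slow}
$P_{n-1}-P_n\to0$ as $|n|\to\infty$.
\end{cor}

\begin{proof}
Since $T(B(n))=B(n-1)$, we have
$$\mu(B(n-1))/\mu(B(n))=\E(T'\mid B(n))\to\E(T')=1.$$
Apply this to the blocks $[s,t]$ and $[s]$, and divide.
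\end{proof}

Fix an admissible pair $(B,B')$ with $L$ steps, and set $a_n=\log\big(P_n(B')/P_n(B)\big)$. By Corollary \ref{cor:slow} and \eqref{Doeblin}, $a_{n-1}-a_n\to0$ as $|n|\to\infty$. For $|i-j|>L$ let
$$V_{i,j}:B(i)\cap B'(j)\to B'(i)\cap B(j)$$
be the bijection that exchanges the two blocks and keeps all other coordinates. Evaluating $\mu$ on cylinders shows that $V_{i,j}'$ is the constant $e^{a_i-a_j}$.

\begin{lem}\label{lem:hopf}
If $F$ is a bounded $\wT$-invariant function, then $F\circ\wV_{i,j}=F$ a.e.\ on the domain of $\wV_{i,j}$.
\end{lem}

\begin{proof}
Write $\wV=\wV_{i,j}$. From $T^nV_{i,j}=V_{i-n,j-n}T^n$ we get $\wT^n\wV=\wV_{i-n,j-n}\wT^n$ a.e. The map $\wV_{i-n,j-n}$ changes $x$ only at coordinates within a bounded distance of $-n$, and changes $r$ by $a_{j-n}-a_{i-n}\to0$. Thus, in a product metric on $X_A\times\R$, the distance between $\wT^nz$ and $\wT^n\wV z$ tends to $0$ as $n\to\infty$, for a.e.\ $z$ in the domain.

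Take $\rho(x,r)=e^{-2|r|}$ and let $h$ be bounded and uniformly continuous. Then
$$\rho(\wT^n\wV z)/\rho(\wT^nz)\to1\quad\text{and}\quad h(\wT^n\wV z)-h(\wT^nz)\to0.$$
Since the denominators in \eqref{eq:ratio} diverge and $\wV$ is nonsingular, $h^*\circ\wV=h^*$ a.e. Now choose such functions $h_k$ converging to $F$ in $L^1(\rho\,d\widetilde\mu)$. Then $h_k^*\to F^*=F$ a.e.\ along a subsequence, and the lemma follows.
\end{proof}

Given a partial limit $Q$ of $(P_n)$, as $n\to+\infty$ or as $n\to-\infty$, define
\begin{equation}\label{eq:d}
d_n=a_n-\log\frac{Q(B')}{Q(B)}=\log\frac{P_n(B')}{Q(B')}-\log\frac{P_n(B)}{Q(B)}.
\end{equation}

\begin{lem}\label{lem:oneblock}
Let $F$ be a smooth invariant function and $i\in\Z$. Let $C$ be either $X_A$ or a cylinder that does not involve the coordinates $i,\dotsc,i+L$, and put $G_r(x)=\one_C(x)F(x,r)$. Then
$$\E(G_r\mid B'(i))=\E(G_{r+d_i}\mid B(i)),\qquad r\in\R.$$
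\end{lem}

\begin{proof}
For large $|j|$ the map $V_{i,j}$ does not affect membership in $C$. So by Lemma \ref{lem:hopf}, for a.e.\ $r$ we have $G_r\circ V_{i,j}=G_{r+a_i-a_j}$ a.e.\ on $B(i)\cap B'(j)$. Since $V_{i,j}'$ is constant, $V_{i,j}$ carries the normalized measure on its domain to the normalized measure on its range. Hence
$$\E(G_r\mid B'(i)\cap B(j))=\E(G_{r+a_i-a_j}\mid B(i)\cap B'(j))$$
for a.e.\ $r$, and by continuity for all $r$. Let $|j|\to\infty$ along a sequence with $P_j\to Q$. By Corollary \ref{cor:slow}, $a_i-a_j\to d_i$, so $G_{r+a_i-a_j}\to G_{r+d_i}$ uniformly. In the limit, Lemma \ref{lem:mixing} removes the conditioning at position $j$ from both sides.
\end{proof}

\section{Proof of the Necessary Condition for Conservativeness}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Let $\lambda_\pm$ be the stationary distributions of $Q_\pm$, and put
$$f_N^{s,t}(x)=\tfrac1N\,\#\{0\leq n<N:(x_n,x_{n+1})=(s,t)\},\qquad s,t\in\cS.$$
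The variables $\one_{\{X_n=s\}}\big(\one_{\{X_{n+1}=t\}}-P_n(s,t)\big)$, $n\in\Z$, are uniformly bounded, centered and orthogonal. By the strong law for such sequences \cite[Theorem 5.1.2]{Ch}, their averages over $0\leq n<N$ and over $-N\leq n<0$ tend to $0$ a.e. Thus for a.e.\ $x$, every partial limit $p$ of the matrices $(f_N^{s,t}(x))_{s,t}$ satisfies
$$p(s,t)=p(s)Q_+(s,t),\quad\text{where}\quad p(s)=\sum_up(s,u)=\sum_up(u,s).$$
Summing over $s$ shows that $p(\cdot)$ is stationary for $Q_+$, so it equals $\lambda_+$. The same reasoning applies to the range $-N\leq n<0$. We conclude that a.e.
$$f_N^{s,t}\to\lambda_+(s)Q_+(s,t)\quad\text{and}\quad f_N^{s,t}\circ T^{-N}\to\lambda_-(s)Q_-(s,t).$$
By Egorov's theorem, the second convergence is uniform on a set $D$ of positive measure. By conservativeness, a.e.\ $x\in D$ satisfies $T^Nx\in D$ for infinitely many $N\geq1$. Along these $N$, the numbers $f_N^{s,t}(x)=(f_N^{s,t}\circ T^{-N})(T^Nx)$ tend to both limits, so the limits are equal. Summing over $t$ gives $\lambda_+=\lambda_-$, and then $Q_+=Q_-$.
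\end{proof}

\section{Proof of the Dichotomy}

In the next two propositions, $J$ is $J_+$ or $J_-$, and $Q$ is any partial limit of $(P_n)$ as $|n|\to\infty$ within $J$.

\begin{prop}\label{prop:bessel}
Suppose that $\partial_rF$ is not a.e.\ zero for some smooth invariant function $F$. Then for every admissible pair $(B,B')$, the numbers \eqref{eq:d} satisfy $\sum_{n\in J}d_n^2<\infty$.
\end{prop}

\begin{proof}
Choose $r\in\R$ and a cylinder $C$ such that $G_r=\one_CF(\cdot,r)$ satisfies $\beta:=\E(\partial_rG_r)\neq0$. The functions
$$\eta_n=\frac{\one_{B'(n)}}{\mu(B'(n))}-\frac{\one_{B(n)}}{\mu(B(n))}$$
are uniformly bounded by Lemma \ref{lem:mixing}. Since $B$ and $B'$ begin with the same symbol $b_0$, both terms have conditional expectation $\one_{\{X_n=b_0\}}/\pi_n(b_0)$ given $(X_k:k\leq n)$. So $\eta_n$ is orthogonal to every function of these coordinates, and in particular to $\eta_m$ for $m\leq n-L$. Bessel's inequality, applied in each residue class modulo $L$, shows that the numbers $\gamma_n=\E(G_r\eta_n)$ satisfy
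\begin{equation}\label{eq:bessel}
\sum_{n\in\Z}\gamma_n^2<\infty.
\end{equation}
On the other hand, Lemma \ref{lem:oneblock} and Taylor's formula give, for large $|n|$,
$$\gamma_n=\E(G_{r+d_n}-G_r\mid B(n))=d_n\,\E(\partial_rG_r\mid B(n))+O(d_n^2),$$
and $\E(\partial_rG_r\mid B(n))\to\beta$ by Lemma \ref{lem:mixing}. Hence there is $\epsilon>0$ such that, for all large $|n|$,
\begin{equation}\label{eq:compare}
|d_n|\leq\epsilon\quad\Longrightarrow\quad|\beta d_n|\leq2|\gamma_n|.
\end{equation}
As $\gamma_n\to0$, only finitely many of the $|d_n|$ lie in $[\epsilon/2,\epsilon]$. Since $d_{n-1}-d_n\to0$, the sequence $(|d_n|:n\in J)$ cannot cross this interval infinitely often. It tends to $0$ along the subsequence on which $P_n\to Q$, so it eventually stays below $\epsilon/2$. Now \eqref{eq:bessel} and \eqref{eq:compare} give the result.
\end{proof}

\begin{prop}\label{prop:linear}
If $\sum_{n\in J}d_n^2<\infty$ for every admissible pair, then $P_n\approx Q$ on $J$.
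\end{prop}

\begin{proof}
Put $R_n(B)=P_n(B)/Q(B)$. For each block, this sequence is bounded away from $0$ and $\infty$. The hypothesis says that $R_n(B)\approx R_n(B')$ for every admissible pair.

Fix a state $o$. For each $s\in\cS$ choose a block $W_s$ from $s$ to $o$ with $M$ steps, and choose a block $W$ from $o$ to $o$ with $M+1$ steps. If $A(s,t)=1$, we have two paths from $s$ to $o$ with $2M+1$ steps. The first runs through $[s,t]$, $W_t$ and $W_o$, and the second through $W_s$ and $W$. They form an admissible pair, so
$$\frac{P_n(s,t)}{Q(s,t)}\,R_{n+1}(W_t)\,R_{n+M+1}(W_o)\approx R_n(W_s)\,R_{n+M}(W).$$
Let $v_n$ be the column vector proportional to $(1/R_n(W_s))_{s\in\cS}$ with $\lambda v_n=1$. The last relation becomes
\begin{equation}\label{eq:gradient}
P_n(s,t)\,v_n(s)\approx c_n\,Q(s,t)\,v_{n+1}(t),
\end{equation}
where $c_n$ is a bounded sequence that does not depend on $s$ and $t$. When $A(s,t)=0$, \eqref{eq:gradient} holds trivially.

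Summing \eqref{eq:gradient} over $t$ gives $v_n\approx c_nQv_{n+1}$, and multiplying this on the left by $\lambda$ gives $c_n\approx1$. So the bounded vectors $w_n=v_n-\one$ satisfy $\lambda w_n=0$ and $w_n\approx Qw_{n+1}$. By Lemma \ref{lem:contraction}, $v_n\approx\one$, and \eqref{eq:gradient} reduces to $P_n\approx Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:test} holds. Then $\mu$ is equivalent to $\mu_Q$, by the second moment estimate of Lemma \ref{lem:equivalence}. The measure $\mu_Q$ is a nonatomic ergodic invariant probability measure, so the shift is ergodic and of type $\mathrm{II}_1$. The density of an a.c.i.m.\ with respect to $\mu_Q$ is invariant, hence constant.

Suppose now that \eqref{eq:test} fails for every $Q$. It suffices to show that every smooth invariant function $F$ is a.e.\ constant. If $\partial_rF$ were not a.e.\ zero, Propositions \ref{prop:bessel} and \ref{prop:linear} would give matrices $Q_\pm$ with $P_n\approx Q_\pm$ on $J_\pm$. By Theorem \ref{thm:ends} we would have $Q_+=Q_-$, so \eqref{eq:test} would hold. Therefore, for a.e.\ $x$, the value $F(x,r)=f(x)$ does not depend on $r$.

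Lemma \ref{lem:oneblock} with $C=X_A$ now says that $\E(f\mid B(i))=\E(f\mid B'(i))$ for every admissible pair and every $i$. In other words, $f$ has the same mean on all cylinders on the coordinates $i,\dotsc,j$ that begin and end with a given state $o$. Thus for every cylinder $D$, and all sufficiently large $-i$ and $j$,
$$\E(f\mid D\cap\{X_i=o\}\cap\{X_j=o\})=\E(f\mid\{X_i=o\}\cap\{X_j=o\}).$$
Let $j\to\infty$ and then $i\to-\infty$. By Lemma \ref{lem:mixing}, $\E(f\mid D)=\E(f)$ for every cylinder $D$, so $f$ is a.e.\ constant. Hence $\wT$ is ergodic, and the shift is ergodic and of type $\mathrm{III}_1$.
\end{proof}

\appendix

\section{The Mixing Property}\label{app:mixing}

\begin{proof}[Proof of Lemma \ref{lem:mixing}]
A product of $M$ consecutive transition matrices has all its entries at least $\delta^M$. This gives $\pi_n(s)\geq\delta^M$ and $\mu(B(n))\geq\delta^{M+L}$. Such a product also multiplies the oscillation $\max v-\min v$ of a column vector $v$ by at most $1-\delta^M$, and no stochastic matrix increases the oscillation. Since $\pi_n(t)$ is an average of the entries in column $t$ of $P_m\dotsm P_{n-1}$,
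$$\big|(P_m\dotsm P_{n-1})(s,t)-\pi_n(t)\big|\leq(1-\delta^M)^{\lfloor(n-m)/M\rfloor},\qquad m<n.$$
By the Markov property, $\mu(C\mid B(n))\to\mu(C)$ as $|n|\to\infty$ for every cylinder $C$. The functionals $\E(\,\cdot\mid B(n))$ are uniformly bounded on $L^1(\mu)$, so the convergence extends to all $g\in L^1(\mu)$. For the last assertion, apply it to $g\one_D$ and to $\one_D$, and divide.
\end{proof}

\section{The Test for Equivalence}\label{app:test}

A general Kakutani-type criterion for Markov measures is proved in \cite{AR,AR2}. We need only a case of its easy direction.

\begin{lem}\label{lem:equivalence}
If \eqref{eq:test} holds, then $\mu$ and $\mu_Q$ are equivalent.
\end{lem}

\begin{proof}
The matrix $Q$ is the limit of the $P_n$, so it satisfies \eqref{Doeblin}. Summing over the $t$ with $A(s,t)=1$, we have
$$\sum_t\frac{Q(s,t)^2}{P_n(s,t)}=1+\sum_t\frac{(Q(s,t)-P_n(s,t))^2}{P_n(s,t)}\leq1+\delta^{-1}\|P_n-Q\|^2.$$
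Let $Z_N$ be the density of $\mu_Q$ with respect to $\mu$ on $\sigma(X_{-N},\dotsc,X_N)$. Summing out the coordinates from right to left gives
$$\E(Z_N^2)\leq\delta^{-M}\prod_{n\in\Z}\big(1+\delta^{-1}\|P_n-Q\|^2\big)<\infty.$$
So the martingale $(Z_N)$ converges in $L^2(\mu)$, and $\mu_Q\ll\mu$. The same estimate with the two measures interchanged gives $\mu\ll\mu_Q$.
\end{proof}

The last lemma serves only to match Theorem \ref{thm:main} with the formulation in \cite{AR}.

\begin{lem}\label{lem:tests}
Condition \eqref{eq:test} holds if, and only if, $Q=\lim_{|n|\to\infty}P_n$ and \eqref{eq:oldtest} holds.
\end{lem}

\begin{proof}
Under either condition $Q$ satisfies \eqref{Doeblin}. The two products in \eqref{eq:oldtest} then vanish together, and are otherwise bounded away from zero, so the square roots can be dropped. Summing over $s$, or over $t$, we see that \eqref{eq:oldtest} is equivalent to the two relations $P_n\approx Q$ on $J_+$ and $\widehat P_n\approx\widehat Q$ on $J_-$.

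It remains to compare $P_n\approx Q$ with $\widehat P_n\approx\widehat Q$ on $J_-$. Since $\pi_{n+1}=\pi_nP_n$ and $\pi_{n-1}=\pi_n\widehat P_n$, these relations imply, respectively,
$$\pi_{n+1}-\lambda\approx(\pi_n-\lambda)Q\qquad\text{and}\qquad\pi_{n-1}-\lambda\approx(\pi_n-\lambda)\widehat Q.$$
Both $Q$ and $\widehat Q$ are primitive stochastic matrices, so in either case Lemma \ref{lem:contraction} gives $\pi_n\approx\lambda$. By the definition of $\widehat P_n$ and $\widehat Q$, each of the two relations then implies the other.
\end{proof}

\end{document}
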